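\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\DeclareMathOperator{\Res}{Res}

\title[Nonexistence of a polynomial integral for the Zipoy-Voorhees metric]
{Nonexistence of a polynomial integral for the Zipoy-Voorhees metric:
a proof by three residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} By calculating three residues by hand, we show that the Zipoy-Voorhees
metric with $\delta=2$ has no additional integral polynomial in momenta, of any degree
and on any open set.

\section{Introduction and the result}

The Zipoy-Voorhees metric \cite{Zipoy,Voorhees} with $\delta=2$ is the static
axially symmetric vacuum metric
\begin{equation}\label{g}
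g=\frac{(x+1)^6(x-1)^2}{(x^2-y^2)^3}\Bigl(\frac{dx^2}{x^2-1}+\frac{dy^2}{1-y^2}\Bigr)
+\frac{(x+1)^3(1-y^2)}{x-1}\,d\phi^2-\Bigl(\frac{x-1}{x+1}\Bigr)^2dt^2 .
\end{equation}
We study it on an arbitrary connected open set $U\subset\R^4$ on which $x,y\ne\pm1$ and
$x\ne\pm y$.

An {\it integral} of its geodesic flow is a function $I$ on $T^*U$ with $\{H,I\}=0$, where
$H=\frac12g^{ij}p_ip_j$. The functions $H$, $p_\phi$, $p_t$ are commuting integrals.
Liouville integrability requires a fourth one that commutes with them and is
{\it functionally independent} of them, i.e.\ the four differentials must be linearly
independent almost everywhere.

Numerical experiments of Brink \cite{Brink} suggested that a fourth integral exists,
although Lukes-Gerakopoulos \cite{Lukes} later observed chaotic orbits. Kruglikov and
Matveev \cite{KM} proved that it cannot be a polynomial of degree $\le6$ in momenta. Their
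proof rests on computer calculation of the ranks of matrices of size up to
$1680\times1584$. Vollmer \cite{V2} improved the algorithm and reached degree $11$.
Integrals of degree $3$ and $2$ in the wider class of Weyl metrics are studied in \cite{V1}
and \cite{Kokkinos}.

Maciejewski, Przybylska and Stachowiak \cite{MPS} excluded a fourth integral that is
meromorphic in the phase-space variables. They use the Morales-Ramis theorem from
differential Galois theory, and then go through the cases of Kovacic's algorithm, one of
which leaves 131 candidates to check. As noted in \cite{V2}, their hypothesis differs from
that of \cite{KM}, where the coefficients of the integral are only smooth functions on $U$.

We give a short elementary proof of the theorem of \cite{KM}. The degree plays no role
in it.

\begin{theorem}\label{main}
Let $I:T^*U\to\R$ be a smooth function that is polynomial in momenta and Poisson-commutes
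with $H$, $p_\phi$ and $p_t$. Then $I$ is a polynomial in $H,p_\phi,p_t$ with constant
coefficients. In particular, $H,p_\phi,p_t,I$ are not functionally independent.
\end{theorem}

The proof uses only analytic continuation in one variable and the residue theorem. It
needs no computer, no prolongation of the Killing equation and no Galois theory.

Several ingredients are known. The use of branching in the complex domain as an
obstruction to integrals is due to Kozlov \cite{Kozlov} and Ziglin \cite{Ziglin},
following Poincar\'e, and it also underlies \cite{MPS}. The equations for a polynomial
integral in null coordinates are classical, as is the fact that its leading coefficient
depends on one variable only; see Birkhoff \cite{Birkhoff} and Kolokoltsov \cite{Kol}.
The expansion in $p_\phi,p_t$ is used in \cite{V2}. Our contribution is the residue
criterion of \S\ref{idea}, which we have not met in the literature, and its application
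to \eqref{g}.

\section{Nonexistence of the fourth integral}

We first reduce the problem to two dimensions. We have
\[
2H=K+\frac{x-1}{(x+1)^3(1-y^2)}\,p_\phi^2-\Bigl(\frac{x+1}{x-1}\Bigr)^2p_t^2,
\]
where
\begin{equation}\label{K}
K=\frac{(x^2-y^2)^3}{(1+x)^6(1-x)^2}\,\bigl((x^2-1)p_x^2+(1-y^2)p_y^2\bigr).
\end{equation}

\begin{proposition}
Let $D\subset\R^2$ be an open disc on which $x,y\ne\pm1$ and $x\ne\pm y$. If a smooth
function $G$ on $T^*D$ is polynomial in $p_x,p_y$ and $\{K,G\}=0$, then $G$ is a
polynomial in $K$ with constant coefficients.
\end{proposition}

This implies Theorem \ref{main}. Indeed, let $I$ have degree $\le n$. Since $I$ commutes
with $p_\phi$ and $p_t$, near any point of $U$ we can write
\[
I=\sum I_{km}(x,y,p_x,p_y)\,p_\phi^kp_t^m .
\]
Let $r$ be the smallest value of $k+m$ that occurs. The terms of degree $r$ in
$(p_\phi,p_t)$ of the equation $\{H,I\}=0$ give $\{K,I_{km}\}=0$ for $k+m=r$. So for these
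indices $I_{km}=\Phi_{km}(K)$, where $\Phi_{km}$ is a polynomial of degree $\le(n-r)/2$.
Then
\[
I-\sum_{k+m=r}\Phi_{km}(2H)\,p_\phi^kp_t^m
\]
has degree $\le n$, commutes with $H,p_\phi,p_t$, and contains only terms with $k+m>r$.
After at most $n+1$ such steps nothing is left. Thus $I$ is locally a polynomial in
$H,p_\phi,p_t$. These three functions are algebraically independent on each cotangent
space and $U$ is connected, so the polynomial is the same on all of $U$.

It remains to prove the Proposition.

\subsection{The general idea: residues of the conformal factor}\label{idea}

In null coordinates $u,v$ with conjugate momenta $p,q$, the Hamiltonian of a
two-dimensional metric has the form $pq/\lambda(u,v)$. The coefficients of an integral
are obtained from one another by integration in $v$, so they can be continued around the
poles of $\lambda$. The resulting increment is an integral of lower degree in $p$. For an
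integral of minimal degree it must be constant, and this restricts the residues of
$\lambda$.

We allow the coefficients to be formal power series. The result then applies to the
Taylor series of a smooth integral, in either signature.

\begin{lemma}
Let $\Sigma\subset\CC$ be a closed discrete set, $v_0\in\CC\setminus\Sigma$, and
$\Delta\subset\CC$ a disc centered at $u_0$. Let $\lambda(u,v)$ be holomorphic on
$\Delta\times(\CC\setminus\Sigma)$ with $\lambda(u_0,v_0)\neq0$. Assume that among the
functions
\[
R_\sigma(u)=\Res_{v=\sigma}\lambda(u,v),\qquad\sigma\in\Sigma,
\]
there are three that are linearly independent over $\CC$. If
\[
G=\sum_{j=0}^na_j\,p^{n-j}q^j,\qquad a_j\in\CC[[u-u_0,v-v_0]],
\]
Poisson-commutes with $K=pq/\lambda$, then $G=0$ for odd $n$, and $G=cK^{n/2}$ with
$c\in\CC$ for even $n$.
\end{lemma}

\begin{proof}
Restrict $G$ to the level $K=1$, that is, put
\[
F(u,v,p)=G(u,v,p,\lambda/p)=\sum_ja_j\lambda^jp^{n-2j}.
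\]
We have to show that $F$ is constant. The equation $\{K,G\}=0$ reads
$qG_u+pG_v+K(\lambda_uG_p+\lambda_vG_q)=0$, and by the chain rule it gives
$pF_v+\lambda p^{-1}F_u+\lambda_uF_p=0$. For $F=\sum f_kp^k$ this is the system
\begin{equation}\label{rec}
\partial_vf_{k-2}=-\lambda\,\partial_uf_k-k\lambda_uf_k,\qquad k\in\mathbb Z .
\end{equation}
Let $V$ be the vector space of all finite sums $\sum_{k\ge-n}f_kp^k$, with
$f_k\in\CC[[u-u_0,v-v_0]]$, that satisfy \eqref{rec} (absent coefficients are zero). We
show that $V$ consists of the constants.

\smallskip
{\it Continuation.} Let $\mathcal O$ be the ring of holomorphic germs at $v_0$ that can be
continued analytically along every path in $\CC\setminus\Sigma$ starting at $v_0$. It is
closed under taking primitives, and $\lambda\in\mathcal O[[u-u_0]]$. Hence \eqref{rec}
shows, by descending induction on $k$, that the coefficients $f_k$ of any element of $V$
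lie in $\mathcal O[[u-u_0]]$.

For $\sigma\in\Sigma$ choose a loop $\gamma_\sigma$ in $\CC\setminus\Sigma$, based at
$v_0$, that winds once around $\sigma$ and around no other point of $\Sigma$. Let
$M_\sigma$ denote continuation along $\gamma_\sigma$, applied to the coefficient of each
power of $u-u_0$. This operation respects sums, products and derivatives. It fixes
$\lambda$ and every series independent of $v$. So it preserves \eqref{rec} and maps $V$
to $V$.

\smallskip
{\it Minimal degree.} Suppose that $V$ has nonconstant elements. Among them choose
$F=\sum_{k=-n}^mf_kp^k$, $f_m\ne0$, with the smallest possible $m\ge -n$. By \eqref{rec},
the coefficients $f_m=A(u)$ and $f_{m-1}$ do not depend on $v$. Therefore
$M_\sigma F-F\in V$ contains no power of $p$ higher than $p^{m-2}$, and by the choice of
$m$ it is constant. In particular, its coefficient at $p^{m-2}$ is constant. By
\eqref{rec}, this coefficient equals
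\[
\oint_{\gamma_\sigma}\partial_vf_{m-2}\,dv
=-\oint_{\gamma_\sigma}(A'\lambda+mA\lambda_u)\,dv
=-2\pi i\,(A'R_\sigma+mAR_\sigma').
\]
Thus the linear operator $L(R)=A'R+mAR'$ maps the span of the $R_\sigma$ into $\CC$. This
span has dimension at least $3$, so it contains linearly independent functions $S_1,S_2$
with $L(S_1)=L(S_2)=0$.

Recall that $\CC[[u-u_0]]$ has no zero divisors. If $m\ne0$, then
\[
0=S_1L(S_2)-S_2L(S_1)=mA\,(S_1S_2'-S_2S_1')
\]
shows that $S_1$ and $S_2$ are proportional, a contradiction. If $m=0$, then $A'S_1=0$,
so $A$ is constant. Then $F-A$ is a nonconstant element of $V$ of smaller degree, again a
contradiction.
\end{proof}

\subsection{Calculation of the residues}\label{details}

We now prove the Proposition. Each homogeneous component of $G$ commutes with $K$, so we
may assume that $G$ is homogeneous of degree $n$ in momenta. Put
\[
x=\cos(u+v),\qquad y=\cos(u-v).
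\]
Take any point $(x_0,y_0)\in D$ and a preimage $(u_0,v_0)\in\CC^2$. As $x_0,y_0\ne\pm1$,
the substitution is biholomorphic near $(u_0,v_0)$. The momenta $p=p_u$, $q=p_v$ satisfy
$p+q=-2\sin(u+v)\,p_x$ and $p-q=-2\sin(u-v)\,p_y$. Hence
\[
(x^2-1)p_x^2+(1-y^2)p_y^2=-pq .
\]
Also $x^2-y^2=-\sin2u\,\sin2v$. So \eqref{K} becomes $K=pq/\lambda$ with
\begin{equation}\label{lambda}
\lambda=\frac{P(u+v)}{\sin^32u\,\sin^32v},\qquad P(s)=(1+\cos s)^6(1-\cos s)^2 .
\end{equation}
Let $\Sigma=\frac\pi2\mathbb Z$. Since $x_0\ne\pm y_0$ and $x_0\ne\pm1$, we have
$u_0,v_0\notin\Sigma$ and $\lambda(u_0,v_0)\ne0$. For $\Delta$ we take a disc around $u_0$
disjoint from $\Sigma$.

For $v=j\pi/2+\varepsilon$ we have
$1/\sin^32v=(-1)^j\bigl(\frac1{8\varepsilon^3}+\frac1{4\varepsilon}+O(\varepsilon)\bigr)$,
and therefore
\[
R_{j\pi/2}(u)=\frac{(-1)^j\,Q(u+j\pi/2)}{16\sin^32u},\qquad Q=P''+4P .
\]
The expansions at $u=0$ begin as follows.
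\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
$j$ & $0$ & $1$ & $2$\\ \hline
$P(u+j\pi/2)$ & $16u^4+\dots$ & $1-4u+4u^2+\dots$ & $\frac1{16}u^{12}+\dots$\\ \hline
$Q(u+j\pi/2)$ & $192u^2+\dots$ & $12+\dots$ & $\frac{33}{4}u^{10}+\dots$
\end{tabular}
\end{center}
The three entire functions in the last row have different orders at $u=0$, so they are
linearly independent. By the identity theorem, $R_0,R_{\pi/2},R_\pi$ are linearly
independent on $\Delta$.

Now replace the coefficients of $G$ by their Taylor series at $(x_0,y_0)$, and rewrite the
result in the variables $u,v,p,q$. Both operations preserve the equation $\{K,G\}=0$, so
the Lemma applies, and it does so at every point of $D$. For odd $n$ we obtain $G=0$. For
even $n$ we obtain $G=c(x,y)K^{n/2}$. The function $c$ is smooth, being the quotient of
the coefficients of $p_x^n$ in $G$ and in $K^{n/2}$, and by the Lemma its Taylor series at
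every point is constant. Hence $dc=0$ on $D$. The Proposition, and with it Theorem
\ref{main}, is proved. \qed

\section{Conclusion}

By Theorem \ref{main}, the homogeneous polynomial integrals of degree $n$ that commute
with $p_\phi,p_t$ have the basis $H^lp_\phi^kp_t^m$, $2l+k+m=n$. It has $16$ elements for
$n=6$ and $42$ for $n=11$. These are the dimensions found by computer in \cite{KM} and
\cite{V2}.

Two independent residues would not suffice in the Lemma. For $\lambda=u\,a(v)+b(v)$ with
rational $a,b$, the residues can span the space generated by $1$ and $u$, and yet
$p^2-2K\int a\,dv$ is an integral.

The proof also works for the Zipoy-Voorhees metric with any integer parameter
$\delta\ge2$. In place of \eqref{lambda} we get
\[
\lambda=\pm\frac{P(u+v)}{(\sin2u\,\sin2v)^{\delta^2-1}},\qquad
P(s)=(1+\cos s)^{\delta^2+\delta}(1-\cos s)^{\delta^2-\delta}.
\]
Up to signs and a common factor, the residues are $T^jQ$, where $T$ is the shift by
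$\pi/2$ and $Q$ is obtained from $P$ by a differential operator of order $\delta^2-2$ with
real constant coefficients. Thus $Q$ has order $(\delta-1)^2+1$ at $0$ and order
$(\delta+1)^2+1$ at $\pi$, so $T^2Q\ne\pm Q$. On the other hand $T^4Q=Q$, and every real
divisor of $z^4-1$ of degree $\le2$ divides $z^2-1$ or $z^2+1$. Hence $Q,TQ,T^2Q$ are
linearly independent, and the rest of the proof is unchanged. For the flat metric
($\delta=0$) and the Schwarzschild metric ($\delta=1$) the function $\lambda$ has no poles,
in agreement with their integrability.

We have not treated non-integer $\delta$, for which $\lambda$ is in general multivalued.
Nor does our argument address integrals that are not polynomial in momenta; for meromorphic
ones we refer to \cite{MPS}.

\end{document}
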